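\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\AA{\mathbb{A}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\bE{\mathbf{E}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\dpf{\mathrm{D}^{\mathrm{pf}}}
\def\dub{\mathrm{D}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\Nat{\operatorname{Nat}}
\def\Spec{\operatorname{Spec}}
\def\Supp{\operatorname{Supp}}
\def\RG{\mathrm{R}\Gamma}
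\def\red{\mathrm{red}}
\def\ol{\overline}
\def\wt{\widetilde}
\def\hPhi{\widehat{\Phi}}

\title[Complete curves and reconstruction of schemes]{Complete curves and the reconstruction of schemes from perfect derived categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification.} 14A15, 14F08, 18G80}
\thanks{{\em Key words and phrases.} complete curve, perfect derived category, perfect scheme, pure-injective object, reconstruction, triangular spectrum}

\begin{document}

\begin{abstract}
Matsui showed that a triangle equivalence between the perfect derived categories of two noetherian schemes identifies their reductions if it intertwines two ample or anti-ample line bundles. We prove a version of this theorem with no positivity or noetherian hypothesis. For quasi-compact and quasi-separated schemes $X$ and $Y$, a triangle equivalence intertwining line bundles $L$ and $M$ induces an isomorphism between open subschemes of $X$ and $Y$, and the rest of $X$ is swept out by complete curves on which $L$ is trivial. If there is no such curve, then $X\cong Y$, nilpotents included. It follows that every quasi-compact and quasi-separated perfect scheme of characteristic $p$ is determined by its perfect derived category. We also obtain a Bondal-Orlov theorem over any noetherian Jacobson ring, for equivalences that need not be linear.
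\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the question of when a triangle equivalence $\Phi:\dpf(X)\to\dpf(Y)$ of perfect derived categories forces the schemes $X$ and $Y$ to be isomorphic. Dual abelian varieties \cite{Muk} and flops \cite{BO95} show that some hypothesis is needed. It is enough that $\Phi$ respects tensor products \cite{Bal,BKS}. For Gorenstein projective varieties and linear equivalences, it is enough that the canonical bundle of $X$ is ample or anti-ample \cite{BO,Ball}.

Between these two results lie the theorems in which $\Phi$ respects the tensor product with a single line bundle. Suppose that $L$ and $M$ are line bundles on $X$ and $Y$ with $\Phi(F\otimes L)\cong\Phi(F)\otimes M$ for each $F\in\dpf(X)$. Using his triangular spectrum, Matsui \cite[Theorem 1.1]{Mat} proved that
$$
X_\red\cong Y_\red
$$
if $X$ and $Y$ are noetherian and each of $L$ and $M$ is ample or anti-ample. Results of this kind for divisorial varieties go back to Favero \cite{Fav}. Working over a field, Ito and Matsui \cite{IM} showed how to dispense with the positivity of $M$, and Ito \cite{Ito25} replaced ample line bundles by {\it $\otimes$-generating} ones, whose powers classically generate $\dpf(X)$; see also \cite{IO25}. Matsukawa \cite{Mk} developed a version of the triangular spectrum for stable $\infty$-categories.

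The weakest positivity hypothesis that we know in the literature is that of Ito and Olander \cite[Theorem 1.2]{IO26}. They consider connected, separated, Gorenstein schemes $X$ and $Y$ of finite type over a field $k$, and show that a $k$-linear derived equivalence forces $X\cong Y$ when $\omega_X$ is {\it nowhere torsion}. We extend their notion to all schemes as follows. A {\it complete curve} in $X$ is a non-constant morphism $g:C\to X$ from a regular proper integral curve over some field. It is {\it $L$-trivial} if $g^*L\cong\cO_C$, and $L$ is {\it nowhere torsion} if there is no $L$-trivial complete curve. Ample, anti-ample and $\otimes$-generating line bundles are nowhere torsion, and so is any line bundle of nonzero degree on every complete curve. Our improvement of Matsui's theorem is the following.

\begin{thm}[Corollary \ref{recon}]\label{intro1}
Let $X$ and $Y$ be quasi-compact and quasi-separated schemes and $\Phi:\dpf(X)\to\dpf(Y)$ a triangle equivalence. Let $L$ and $M$ be line bundles on $X$ and $Y$ such that
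\begin{enumerate}[\rm(i)]
\item $L$ is nowhere torsion, and
\item $\Phi(F\otimes L)\cong\Phi(F)\otimes M$ for each $F\in\dpf(X)$.
\end{enumerate}
Then $X\cong Y$.
\end{thm}

\noindent
The schemes need not be reduced, noetherian, separated, or defined over a field. The isomorphisms in (ii) need not be natural in $F$, and $\Phi$ is not assumed to lift to enhancements.

Theorem \ref{intro1} is a special case of our main theorem, which has no hypothesis like (i). For $x\in X$, put $\cS_X(x):=\{F\in\dpf(X)\mid F_x\cong0\}$. Let $U\subseteq X$ and $V\subseteq Y$ be the sets of points $x$ and $y$ that occur in an equality
$$
\Phi(\cS_X(x))=\cS_Y(y).
$$
For noetherian schemes, this is the intersection of $X$ and $Y$ in the triangular spectrum. It was studied for smooth projective varieties in \cite{Ito23}.

\begin{thm}[Theorem \ref{main}]\label{intro2}
Let $X$ and $Y$ be quasi-compact and quasi-separated schemes and $\Phi:\dpf(X)\to\dpf(Y)$ a triangle equivalence.
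\begin{enumerate}[\rm(1)]
\item $U$ and $V$ are open and are isomorphic as schemes. Moreover, $U=X$ if and only if $V=Y$.
\item Let $L$ be a line bundle on $X$ with $\Supp\Phi(F\otimes L)=\Supp\Phi(F)$ for each $F\in\dpf(X)$. Then $X\setminus U$ is a union of closures of images of $L$-trivial complete curves.
\end{enumerate}
\end{thm}

\noindent
The condition in (2) is weaker than (ii), and it always holds for $L=\cO_X$. Here are three applications.

\begin{thm}[Corollaries \ref{perfect}, \ref{BO} and \ref{dim}]\label{intro3}
Let $X$, $Y$ and $\Phi$ be as in Theorem \ref{intro2}. Then $X\cong Y$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $X$ contains no complete curve. This holds for every perfect scheme of characteristic $p$.
\item $X$ is separated and of finite type over a noetherian Jacobson ring, and its relative dualizing complex is a shift of a nowhere torsion line bundle.
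\item $X$ and $Y$ are normal projective varieties of dimension $n$ over an algebraically closed field, $\Phi$ is linear and satisfies {\rm(ii)}, and the $L$-trivial and $M$-trivial complete curves lie in closed subsets $T\subseteq X$ and $T'\subseteq Y$ with $\dim T+\dim T'<n-1$.
\end{enumerate}
\end{thm}

\noindent
Case (2) contains the isomorphism statement of \cite[Theorem 1.2]{IO26}. It removes the hypotheses made there on $Y$ and the linearity of $\Phi$, and it applies to Gorenstein schemes over $\ZZ$. The bound in (3) is sharp for every odd $n\ge3$, and Theorem \ref{intro1} fails if $L$ is allowed to be trivial on even one curve; see Example \ref{flop}.

As in \cite{BO}, the proof studies the object on $X$ that corresponds to a point of $Y$. In our setting no Fourier-Mukai kernel is available, and this object need not be coherent. We construct it with Krause's theory of pure-injective objects \cite{Kra}. Its field of endomorphisms then takes the place of a base field and allows us to find complete curves in its support. To make $L$ trivial on these curves, we first lift the object to the $\mathbb{G}_m$-torsor of $L$.

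Section 2 collects background material and the basic properties of complete curves. Section 3 describes the supports of the objects just mentioned. Section 4 contains the proofs of Theorems \ref{intro1}, \ref{intro2} and \ref{intro3}.

\section{Preliminaries}

We first fix notation and state the known results on which the paper depends.

\begin{conv}
\begin{enumerate}[\rm(1)]
\item The letters $X$ and $Y$ denote quasi-compact and quasi-separated schemes. We write $\dub(X)$ for the derived category of $\cO_X$-modules with quasi-coherent cohomology, and $\dpf(X)$ for the subcategory of perfect complexes. Tensor products, direct images and inverse images are derived. The dual of a perfect complex $F$ is $F^\vee$, and $\Hom^*(E,E'):=\bigoplus_i\Hom(E,E'[i])$.
\item For $x\in X$, the symbol $k(x)$ denotes both the residue field and its direct image in $\dub(X)$. For $E\in\dub(X)$, we write $E_x$ for the stalk and $E(x)$ for the inverse image on $\Spec k(x)$.
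\item $\Supp E$ is the {\it closure} of $\{x\mid E_x\not\cong0\}$. For perfect $E$, it equals $\{x\mid E(x)\not\cong0\}$. The perfect complexes supported in $T\subseteq X$ form the subcategory $\dpf_T(X)$.
\item We put ${}^\perp E:=\{F\in\dpf(X)\mid\Hom^*(F,E)=0\}$. For example, ${}^\perp k(x)=\cS_X(x)$.
\end{enumerate}
\end{conv}

\subsection{Supports and localization}

\begin{thm}\label{known}
Let $j:U_0\to X$ be the inclusion of a quasi-compact open subset with complement $T$.
\begin{enumerate}[\rm(1)]
\item {\rm(\cite[Theorem 3.1.1]{BV}, \cite[Theorem 6.8]{Rou}, \cite[Tag 0A9A]{SP}).} The compact objects of $\dub(X)$ are the perfect complexes. The objects of $\dub(X)$ supported in $T$ are generated by one perfect complex $G$, whose support is $T$. Hence $G$ classically generates $\dpf_T(X)$, and $\Hom^*(G,E)=0$ if and only if $E\cong j_*j^*E$.
\item {\rm(\cite[Section 5]{TT}, \cite[Theorem 2.1]{Nee}).} For $P\in\dpf(U_0)$, the complex $P\oplus P[1]$ extends to a perfect complex on $X$. For $F\in\dpf(X)$ and $E\in\dub(X)$, one has
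$$
\Hom(F|_{U_0},E|_{U_0})\cong\varinjlim\Hom(F',E),
$$
where the colimit is over the morphisms $F'\to F$ with cone in $\dpf_T(X)$.
\item {\rm(\cite[Theorem 3.15]{Tho}, \cite{Bal,BKS}).} Taking supports identifies the lattice of thick ideals of $\dpf(X)$ with the lattice of unions of closed subsets with quasi-compact complement. The map $x\mapsto\cS_X(x)$ is a bijection from $X$ onto the set of prime thick ideals.
\end{enumerate}
\end{thm}

Letting $U_0$ shrink to a point $x$ in (2), we get
\begin{equation}\label{stalk}
\Hom(F_x,E_x)\cong\varinjlim\Hom(F',E),
\end{equation}
where now the cone of $F'\to F$ lies in $\cS_X(x)$.

\begin{lem}\label{supp}
Let $E\in\dub(X)$.
\begin{enumerate}[\rm(1)]
\item If $u:X\to Y$ is affine, then $\Supp u_*E=\ol{u(\Supp E)}$, and $u^*\dpf(Y)$ classically generates $\dpf(X)$.
\item If $E$ is supported in a disjoint union of closed subsets $T_1$ and $T_2$, then $E=E_1\oplus E_2$ with $\Supp E_i\subseteq T_i$. If $E$ is supported in an open subset $j:U_0\to X$, then $E\cong j_*j^*E$.
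\item If $P$ is perfect and $\Supp E\subseteq\Supp P$, then $\Supp(E\otimes P)=\Supp E$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims in (1) hold because direct images along affine morphisms detect zero objects, and (2) holds for all complexes of sheaves. For (3), it is enough to show that $E\otimes P=0$ implies $E=0$. Let $G$ be as in Theorem \ref{known}(1) for $T=\Supp P$. By Theorem \ref{known}(3), $G^\vee$ lies in the thick ideal generated by $P$. Thus $E\otimes G^\vee=0$, so $\Hom^*(G,E)=0$ and $E=0$.
\end{proof}

\subsection{Pure-injective objects}

For $E\in\dub(X)$, let $h_E$ be the restriction of $\Hom(-,E)$ to $\dpf(X)$. One calls $E$ {\it pure-injective} if, for every set $I$, the summation map $\bigoplus_IE\to E$ factors through the canonical map $\bigoplus_IE\to\prod_IE$. Vector spaces have this property, and direct images preserve sums and products. Hence $k(x)$ is pure-injective for every $x\in X$.

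By \cite[Theorem 1.8 and Corollary 1.9]{Kra}, the functor $E\mapsto h_E$ is an equivalence from the pure-injective objects to the injective objects of the category of additive functors $\dpf(X)^{\mathrm{op}}\to\mathrm{Ab}$. Therefore a triangle equivalence $\Phi:\dpf(X)\to\dpf(Y)$ induces an equivalence $\hPhi$ between the categories of pure-injective objects. It commutes with shifts and is characterized by natural isomorphisms
$$
\Hom(\Phi(F),\hPhi(E))\cong\Hom(F,E)\qquad(F\in\dpf(X)).
$$

The next definition is a variant of the point objects of \cite{BO} that needs neither a base field nor a Serre functor.

\begin{dfn}
An object $E\in\dub(X)$ is {\it point-like} if $K:=\End(E)$ is a field, $\Hom(E,E[i])=0$ for $i<0$, and $\dim_K\Hom^*(F,E)<\infty$ for all $F\in\dpf(X)$.
\end{dfn}

For every point $x$, closed or not, $k(x)$ is point-like with endomorphism field $k(x)$. The same is then true of $\hPhi(k(x))$.

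\subsection{Complete curves}

\begin{dfn}
A {\it complete curve} in $X$ is a morphism of schemes $g:C\to X$ whose image has more than one point, where $C$ is a regular proper integral curve over some field. It is {\it $L$-trivial}, for a line bundle $L$ on $X$, if $g^*L\cong\cO_C$. We call $L$ {\it nowhere torsion} if $X$ contains no $L$-trivial complete curve.
\end{dfn}

Since $\Gamma(C,\cO_C)$ is a field, a morphism $C\to X$ is constant if and only if it factors through an affine open subset. Hence a complete curve followed by an affine morphism is again a complete curve.

\begin{ex}\label{exnt}
\begin{enumerate}[\rm(1)]
\item Let $X$ be separated and of finite type over a field $k$. An $L$-trivial complete curve gives a finite morphism $C\to X_K$, where $K=\Gamma(C,\cO_C)$. Spread it out over a finitely generated $k$-subalgebra of $K$ and take a general closed fiber. This gives a finite morphism to $X$ from a one-dimensional projective $k$-scheme on which $L$ is trivial. So our definition agrees with that of \cite[Section 2.1]{IO26}: $L$ is nowhere torsion if and only if it is not torsion on the normalization of any proper integral curve in $X$.
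\item A $\otimes$-generating line bundle $L$, such as an ample or anti-ample one, is nowhere torsion. Indeed, let $g$ be $L$-trivial. For perfect $F$, the complex $g^*F$ lies in the thick subcategory generated by $\cO_C$, so its cohomology sheaves are semistable bundles of degree zero. Thus $g^{-1}(\Supp F)$ is empty or all of $C$. This is impossible, because supports of perfect complexes distinguish the points of $g(C)$.
\item If all residue fields of $X$ are perfect of positive characteristic, then $X$ contains no complete curve. Indeed, let $g:C\to X$ send the generic point to $\xi$, and let $p$ be the characteristic of $k(\xi)$. A nonzero element of $k(\xi)$ has $p^n$-th roots for all $n$, so it has neither zeros nor poles on $C$. Hence a function near $g(c)$ that is nonzero at $\xi$ is nonzero at $g(c)$, and $g(c)=\xi$ for all $c\in C$.
\end{enumerate}
\end{ex}

All our curves come from the following lemma.

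\begin{lem}\label{curve}
Let $\xi\in X$, and let $K\subseteq k(\xi)$ be a subfield over which $k(\xi)$ is finitely generated and not algebraic. Suppose that $\Spec k(\xi)\to X$ extends to $\Spec R$ for every valuation ring $R$ of $k(\xi)$ containing $K$. Then some complete curve in $X$ sends its generic point to $\xi$.
\end{lem}

\begin{proof}
Choose an intermediate field over which $k(\xi)$ has transcendence degree one, and let $C$ be the regular proper curve over it with function field $k(\xi)$. Take a finite affine open cover of $X$, and let $U_i=\Spec A_i$ $(1\le i\le n)$ be the members containing $\xi$. Let $C_i$ be the set of $c\in C$ such that $A_i\to k(\xi)$ lands in $\cO_{C,c}$. By assumption, $C=\bigcup_iC_i$.

Given $i$ and $j$, choose $s\in A_i$ with $\xi\in\Spec A_i[s^{-1}]\subseteq U_j$. Then $C_i\setminus C_j$ consists of zeros of the nonzero rational function $s$, so it is finite. Hence each $C_j$ is open and dense, and we have morphisms $g_j:C_j\to U_j$. They agree on a dense open subset $C^\circ$, namely the intersection of the preimages of an affine neighborhood of $\xi$. For each of the finitely many $c\notin C^\circ$, choose $j$ with $c\in C_j$ and use $g_j$ on $C^\circ\cup\{c\}$. These morphisms glue to $g:C\to X$. It induces the identity of $k(\xi)$, so it does not factor through $\Spec\Gamma(C,\cO_C)$ and is not constant.
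\end{proof}

\section{Supports of point-like objects}

Our aim here is to show that a point-like object either detects a point or is supported on complete curves. We start over a base. Until Proposition \ref{finite} is proved, $W$ is a noetherian ring, $\fm$ is a maximal ideal with residue field $K$, and $X$ is a scheme over $W$.

\begin{dfn}
An object $E\in\dub(X)$ is {\it $\fm$-finite} if, for each $F\in\dpf(X)$, the $W$-module $\bigoplus_iH^i(X,E\otimes F)$ is finitely generated and killed by a power of $\fm$.
\end{dfn}

This property is preserved by tensoring with perfect complexes and by direct images along $W$-morphisms.

\begin{lem}\label{proj}
Let $Q=(\PP^1_W)^n$, and let $p$ and $q$ be the projections of $X\times_WQ$ to $X$ and $Q$. If $E$ is $\fm$-finite and $B\in\dpf(X\times_WQ)$, then $J:=q_*(p^*E\otimes B)$ is bounded with coherent cohomology.
\end{lem}

\begin{proof}
For a line bundle $F$ on $Q$, we have $\RG(Q,J\otimes F)=\RG(X,E\otimes p_*(B\otimes q^*F))$. Since $p_*$ preserves perfect complexes, the total cohomology of this complex is finitely generated over $W$. The diagonal of $Q$ has a finite Koszul resolution by sums of external products of line bundles. So $J$ lies in the thick subcategory generated by the objects $\RG(Q,J\otimes F)\otimes_WF'$, with $F$ and $F'$ line bundles.
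\end{proof}

Part (3) of the next proposition is due to Ben-Zvi, Nadler and Preygel \cite{BNP}, and the use of perfect complexes on $X\times_WQ$ in place of Chow's lemma follows their idea. Parts (1) and (2) are what remains of their result when $X$ is neither separated nor of finite type.

\begin{prop}\label{finite}
Let $E\in\dub(X)$ be $\fm$-finite.
\begin{enumerate}[\rm(1)]
\item $\Supp E$ lies over $\fm$. It has a dense open subset $Z^\circ$ which, with its reduced structure, is of finite type over $K$, and such that $E(z)\ne0$ for all $z\in Z^\circ$.
\item If $E(\xi)\neq0$, then $\Spec k(\xi)\to X$ extends to $\Spec R$ for every valuation ring $R$ of $k(\xi)$ containing $K$.
\item If $X$ is separated and of finite type over $W$, then $E$ is bounded with coherent cohomology, and $\Supp E$ is proper over $W$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $w\in\fm$, no perfect complex has a nonzero morphism to $E[w^{-1}]$. Hence $E[w^{-1}]=0$, and $\Supp E$ lies over $\fm$.

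By \cite[Theorem C.9]{TT}, $X$ is affine over a scheme of finite type over $\ZZ$. Extending scalars in the target, we get an affine $W$-morphism $u:X\to X_0$ with $X_0$ of finite type over $W$. We use noetherian induction on a closed subset $Z_0\subseteq X_0$ to prove the assertion for all $\fm$-finite $E$ supported in $u^{-1}(Z_0)$. Let $\eta$ be a generic point of $Z_0$. We claim that $E_0:=u_*E$ is bounded with coherent cohomology near $\eta$.

Choose an affine open neighborhood $U_0$ of $\eta$ with $U_0\cap Z_0$ irreducible, and a closed immersion $a:U_0\to\AA^n_W$. Regard $\AA^n_W$ as an open subset of $Q$. The graph $\gamma:U_0\to U_0\times_WQ$ is a regular closed immersion, so $\gamma_*\cO\oplus\gamma_*\cO[1]$ extends to a perfect complex $B$ on $X_0\times_WQ$. The object $E':=p^*E_0\otimes B$ restricts to $\gamma_*((E_0\oplus E_0[1])|_{U_0})$ over $U_0$.

Put $T:=\gamma(U_0\cap Z_0)$. Its closure $\ol T$ in $X_0\times_WQ$ is the closure of $\gamma(\eta)$. The points $\gamma(\eta)$ and $a(\eta)$ have the same residue field, so $\gamma(\eta)$ is closed in its fiber over $Q$. Hence each of the finitely many generic points of the closed set $\ol T\setminus T$ maps to a proper specialization of $a(\eta)$. We can therefore find an open neighborhood $\Omega\subseteq\AA^n_W$ of $a(\eta)$ disjoint from $q(\ol T\setminus T)$. Over $\Omega$, the object $E'$ is supported in the union of the disjoint closed subsets
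$$
T\cap q^{-1}(\Omega)\quad\text{and}\quad(X_0\setminus U_0)\times_W\Omega .
$$
By Lemma \ref{supp}(2), $a_*(E_0|_{U_0})|_\Omega$ is a direct summand of $(q_*E')|_\Omega$. The claim now follows from Lemma \ref{proj}.

Let $\Omega_0=\Spec A_0$ be an affine neighborhood of $\eta$ on which the claim holds, and write $u^{-1}(\Omega_0)=\Spec A$. The total cohomology $H$ of $E$ over $\Spec A$ is an $A$-module that is finitely generated over $A_0$. So $A/\operatorname{Ann}H\subseteq\End_{A_0}(H)$ is finite over $A_0$, and $Z_1:=\Supp E\cap\Spec A=V(\operatorname{Ann}H)$ is of finite type over $K$. For $z\in Z_1$, Nakayama's lemma applied to the top cohomology of $E_z$ gives $E(z)\ne0$.

Take a perfect complex $P$ on $X_0$ with support $X_0\setminus\Omega_0$. The induction hypothesis applies to $E\otimes u^*P$ and gives a dense open subset $Z_2$ of its support. Outside $\ol{Z_1}$, the objects $E$ and $E\otimes u^*P$ have the same support by Lemma \ref{supp}(3). Hence $Z^\circ:=Z_1\cup(Z_2\setminus\ol{Z_1})$ has the required properties.

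(2) Suppose that there is no extension to $\Spec R$. Take a finite affine open cover of $X$. Let $U_1,\dots,U_n$ be the members containing $\xi$, and let $U'$ be the union of the others. After tensoring with a perfect complex with support $X\setminus U'$, we may assume that $E|_{U'}=0$. For each $i\le n$, there is $a_i\in\Gamma(U_i,\cO_X)$ with $a_i(\xi)\notin R$. By Theorem \ref{known}(2), there is a perfect complex $B_i$ on $X\times_WQ$ whose support over $U_i$ is the divisor on which the $i$-th coordinate of $Q$ equals $a_i$. Put
$$
E':=p^*E\otimes B_1\otimes\dots\otimes B_n.
$$
The support of $E'$ does not meet $X\times\{\infty\}$, where $\infty$ is the section $(\infty,\dots,\infty)$ of $Q$. On the other hand, the fiber of $E'$ at the point $\xi':=(\xi,a_1(\xi),\dots,a_n(\xi))$ is nonzero. Every $a_i(\xi)^{-1}$ lies in the maximal ideal of $R$, so $b:=q(\xi')$ specializes to a point of the section $\infty$.

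Let $F\in\dpf(X)$ and $J:=q_*(E'\otimes p^*F)$. Then $J$ is bounded with coherent cohomology by Lemma \ref{proj}, and $J\otimes\cO_\infty=0$ by the projection formula. So $J$ vanishes near $\infty$, and
$$
\RG(X\times_W\Spec\cO_{Q,b},\,E'\otimes p^*F)=J_b=0.
$$
This holds for all $F$, and $X\times_W\Spec\cO_{Q,b}$ is affine over $X$. By Lemma \ref{supp}(1), $E'$ vanishes on this scheme. This contradicts $E'(\xi')\ne0$.

(3) Let $U_0\subseteq X$ be any affine open subset. Since $X$ is separated, $\gamma(U_0)$ is closed in $X\times_W\AA^n_W$. So the proof of the claim in (1) works with $X_0=X$, $T=\gamma(U_0)$ and $\Omega=\AA^n_W$, and $E$ is bounded with coherent cohomology. In particular, (2) applies to every point of $\Supp E$, which is then proper by the valuative criterion.
\end{proof}

From now on $X$ has no given base.

\begin{prop}\label{point}
Let $E\in\dub(X)$ be point-like, with $K=\End(E)$.
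\begin{enumerate}[\rm(1)]
\item Either ${}^\perp E=\cS_X(x)$ for some $x\in X$, or $\Supp E$ is a finite union of closures of images of complete curves.
\item There is a point $x\in\Supp E$ such that $\Hom(k(x),E[i])$ is zero for $i\ll0$, and is nonzero and finite dimensional over $K$ for some $i$.
\end{enumerate}
\end{prop}

\begin{proof}
We first lift the action of $K$, by an argument of the kind used in \cite{Kel}. Let $W$ be $K$ in characteristic zero, and a Cohen ring of $K$ in positive characteristic. Thus $(W,\fm)$ is a noetherian local ring, flat over $\ZZ$, with residue field $K$. Let $\pi:X_W:=X\times_\ZZ\Spec W\to X$ be the projection.

In the usual $\ZZ$-linear $\infty$-categorical enhancement of $\dub(X)$, the object $E$ is a module over the associative $\ZZ$-algebra $\RHom(E,E)$, and hence over its connective cover $\tau^{\le0}\RHom(E,E)$; see \cite[Sections 4.7.1 and 7.1.3]{HA}. As $E$ is point-like, this cover is the ordinary ring $K$. So $E$ is a module over $W$, that is, over $\cO_X\otimes_\ZZ W$, which equals $\pi_*\cO_{X_W}$ by flatness. Since $\pi$ is affine, such modules are the objects of $\dub(X_W)$ \cite[Proposition 2.5.1.1]{SAG}. We obtain $\bE\in\dub(X_W)$ and an isomorphism $\pi_*\bE\cong E$ compatible with the actions of $W$. By the projection formula and Lemma \ref{supp}(1), $\bE$ is $\fm$-finite.

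We note that a point of $X_W$ over $\fm$ whose residue field is algebraic over $K$ is closed.

(1) Since $E$ is indecomposable, so is $\bE$, and $\Supp\bE$ is connected by Lemma \ref{supp}(2). By Proposition \ref{finite}(1), it has finitely many irreducible components. Their generic points $\xi_1,\dots,\xi_r$ have residue fields finitely generated over $K$, and $\bE(\xi_i)\ne0$.

Suppose that some $k(\xi_i)$ is algebraic over $K$. Then $\Supp\bE=\{\xi_i\}$ by connectedness. For perfect $F$, the group $\Hom^*(F,E)$ is the cohomology of the stalk of $\bE\otimes\pi^*F^\vee$ at $\xi_i$. It vanishes exactly when $\pi(\xi_i)\notin\Supp F$. Thus ${}^\perp E=\cS_X(\pi(\xi_i))$.

Otherwise, Proposition \ref{finite}(2) and Lemma \ref{curve} give complete curves $g_i:C_i\to X_W$ sending the generic point to $\xi_i$. The $\pi g_i$ are complete curves in $X$, and $\Supp E=\bigcup_i\ol{\pi g_i(C_i)}$ by Lemma \ref{supp}(1).

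(2) Consider the nonempty sets $Z_P:=\Supp(\bE\otimes\pi^*P)$ with $P\in\dpf(X)$. Each has finitely many irreducible components, whose generic points have finite transcendence degree over $K$. Let $n_d$ count those of transcendence degree $d$. Transcendence degree drops under proper specialization. So passing to a strictly smaller set $Z_P$ decreases $(\dots,n_2,n_1,n_0)$ in the lexicographic order. Hence there is a minimal such set $Z=Z_P$. Let $Z^\circ\subseteq Z$ be given by Proposition \ref{finite}(1) for $\bE\otimes\pi^*P$.

Let $z\in Z^\circ$, and let $P'\in\dpf(X)$ have $\pi(z)$ in its support. Then $z\in Z_{P\otimes P'}$, so $Z_{P\otimes P'}=Z$ by minimality, and $\pi(Z)\subseteq\Supp P'$. Thus $\cS_X(\pi(z))$ does not depend on $z\in Z^\circ$. In other words, $\pi(Z^\circ)$ is a single point $x$, and $x\in\Supp E$.

Let $j:\Spec A\to X$ be an affine open neighborhood of $x$, and let $\fp\subseteq A$ be the prime ideal of $x$. An element $a\in A$ defines a morphism $Z^\circ\to\AA^1_K$. Its image is constructible and lies in one fiber of $\AA^1_K\to\AA^1_\ZZ$. A nonempty open subset of $\AA^1_K$ meets infinitely many fibers, so the image is a finite set of closed points. Hence $a(z)$ is algebraic over $K$ for all $a\in A$ and $z\in Z^\circ$. It follows that $Z=Z^\circ$ is a finite set of closed points over $x$.

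By Lemma \ref{supp}(2), applied on $X_W$, we have $E\otimes P\cong j_*J$ for some nonzero $J\in\dub(\Spec A)$. The total cohomology of $J$ is finite dimensional over $K$, and as an $A\otimes_\ZZ K$-module it is supported over $\fp$. So it is killed by a power of $\fp$, and the elements of $A\setminus\fp$ act invertibly. Let $H^m(J)$ be the lowest nonzero cohomology. Then $\Hom(k(x),E\otimes P[i])$ vanishes for $i<m$. For $i=m$ it equals $\{h\in H^m(J)\mid\fp h=0\}$, which is nonzero and finite dimensional over $K$. Finally, $k(x)\otimes P^\vee$ is a nonzero finite sum of shifts of $k(x)$. Hence there are integers $d_1,\dots,d_l$ with $l\ge1$ and $K$-linear isomorphisms
$$
\Hom(k(x),E\otimes P[i])\cong\bigoplus_{\nu=1}^l\Hom(k(x),E[i+d_\nu])\qquad(i\in\ZZ).
$$
The assertion follows.
\end{proof}

Next we bring in a line bundle. The lifting used below is the analog for $\mathbb{G}_m$-torsors of the lifting of invariant objects to cyclic covers in \cite{BM}.

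\begin{prop}\label{twist}
Let $E\in\dub(X)$ be point-like, and let $L$ be a line bundle with $E\otimes L\cong E$. Suppose that $\Lambda:=\Hom(E,k(x)[m])$ is nonzero and finite dimensional over $k(x)$ for some $x\in X$ and $m\in\ZZ$. Then either ${}^\perp E=\cS_X(x')$ for some $x'\in X$, or $\Supp E$ is a finite union of closures of images of $L$-trivial complete curves.
\end{prop}

\begin{proof}
Fix an isomorphism $\alpha:E\otimes L\to E$. It defines an automorphism $\sigma$ of the field $K=\End(E)$ by $\sigma(\phi):=\alpha(\phi\otimes L)\alpha^{-1}$.

We first show that $\sigma$ has finite order. Choose a $k(x)$-linear isomorphism $\beta:k(x)[m]\otimes L\to k(x)[m]$. The formula $s(\lambda):=\beta(\lambda\otimes L)\alpha^{-1}$ defines a $k(x)$-linear automorphism of $\Lambda$, and $s(\lambda\phi)=s(\lambda)\sigma(\phi)$ for $\phi\in K$. Let $A\subseteq\End_{k(x)}(\Lambda)$ be the commutative $k(x)$-subalgebra generated by the action of $K$. Conjugation by $s$ is a $k(x)$-algebra automorphism of $A$ extending $\sigma$. The ring $A_\red$ is a nonzero finite product of finite extensions of $k(x)$, so it has finitely many $k(x)$-algebra automorphisms. Since $K$ embeds in $A_\red$, the order of $\sigma$ is finite. In particular, $K$ is finite over the fixed field $K^\sigma$.

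Let $\rho:\wt X:=\Spec_X\bigoplus_{n\in\ZZ}L^{\otimes n}\to X$, and let $t:\rho^*L\to\cO_{\wt X}$ be the tautological isomorphism. Define $\wt E$ by an exact triangle
$$
\rho^*(E\otimes L)\xrightarrow{\ d\ }\rho^*E\xrightarrow{\ e\ }\wt E\longrightarrow\rho^*(E\otimes L)[1],\qquad d:=1\otimes t-\rho^*\alpha.
$$
Identify each $E\otimes L^{\otimes n}$ with $E$ by means of $\alpha$. Then $\rho_*d$ becomes the shift of indices minus the identity on $\bigoplus_{n\in\ZZ}E$. This map is split injective, and the summand with $n=0$ is a complement to its image. Hence the adjoint $E\to\rho_*\wt E$ of $e$ is an isomorphism.

It follows that $\phi\mapsto e[i]\circ\rho^*\phi$ identifies $\Hom(E',E[i])$ with $\Hom(\rho^*E',\wt E[i])$ for all $E'\in\dub(X)$. The triangle then gives $\Hom(\wt E,\wt E[i])=0$ for $i<0$, together with an exact sequence
$$
0\to\End(\wt E)\xrightarrow{\rho_*}K\xrightarrow{d^*}\Hom(E\otimes L,E).
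$$
From $e\circ(1\otimes t)=e\circ\rho^*\alpha$ we get $d^*(\phi)=\alpha(\phi\otimes L)-\phi\alpha$. Thus $\End(\wt E)=K^\sigma$. For $F\in\dpf(X)$, the space $\Hom^*(\rho^*F,\wt E)=\Hom^*(F,E)$ is finite dimensional over $K^\sigma$. By Lemma \ref{supp}(1), $\wt E$ is point-like.

Apply Proposition \ref{point}(1) to $\wt E$. If ${}^\perp\wt E=\cS_{\wt X}(z)$, then ${}^\perp E=\cS_X(\rho(z))$. Otherwise $\Supp\wt E=\bigcup_i\ol{g_i(C_i)}$ for finitely many complete curves $g_i$ in $\wt X$. Since $\rho$ is affine and $\rho^*L$ is trivial, the $\rho g_i$ are $L$-trivial complete curves, and $\Supp E=\bigcup_i\ol{\rho g_i(C_i)}$.
\end{proof}

\section{Reconstruction of schemes}

Throughout this section, $\Phi:\dpf(X)\to\dpf(Y)$ is a triangle equivalence. Let $U$ be the set of $x\in X$ such that $\Phi(\cS_X(x))=\cS_Y(y)$ for some $y\in Y$. The point $y$ is unique, and we denote it by $f(x)$. This defines a bijection $f$ from $U$ onto a subset $V\subseteq Y$. Replacing $\Phi$ by $\Phi^{-1}$ exchanges $U$ and $V$.

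The openness argument in the next proof is adapted from Matsukawa \cite{Mk}; see also \cite[Section 2]{Ito25}. To recover nilpotent functions, we use the endomorphisms of $\Phi(\cO_X)$ instead of the center used in \cite{Mat}. This relies on the familiar argument that a tilting complex over a local ring is a shifted free module \cite{RZ,Yek}.

\begin{prop}\label{open}
The subsets $U$ and $V$ are open, and $f:U\to V$ underlies an isomorphism of schemes. The complex $N:=\Phi(\cO_X)$ is invertible on $V$, and for $F\in\dpf(X)$ and $i\in\ZZ$ one has
\begin{equation}\label{coh}
f_*\cH^i(F|_U)\cong\cH^i(\Phi(F)\otimes N^\vee)|_V.
\end{equation}
\end{prop}

\begin{proof}
We have $f(U\setminus\Supp F)=V\setminus\Supp\Phi(F)$ for all perfect $F$. Such sets form bases of the two topologies, so $f$ is a homeomorphism.

Let $x\in U$ and $y=f(x)$. Choose affine open neighborhoods $U_0$ of $x$ in $X$ and $V_0$ of $y$ in $Y$. Let $G$ and $G'$ be the generators given by Theorem \ref{known}(1) for their complements. Then $\cO_X$ and $G$ generate $\dub(X)$, so they classically generate $\dpf(X)$. A thick subcategory containing $G$ contains the ideal $\dpf_{X\setminus U_0}(X)$. It is therefore stable under tensoring with $\cO_X$ and $G$, and so it is an ideal. By Theorem \ref{known}(3), a proper thick ideal is prime exactly when it is not the intersection of two strictly larger thick ideals.

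Consequently, a proper thick subcategory $\cP$ containing $G$ is of the form $\cS_X(x')$ exactly when it is not the intersection of two strictly larger thick subcategories. The same holds on $Y$ for those containing $G'$, and this condition is preserved by $\Phi$. Hence the neighborhood $X\setminus\Supp(G\oplus\Phi^{-1}(G'))$ of $x$ is contained in $U$. Thus $U$ is open, and by symmetry so is $V$.

Let $U'\subseteq U$ be a quasi-compact open subset and $V':=f(U')$. Then $\Phi$ maps $\dpf_{X\setminus U'}(X)=\bigcap_{x\in U'}\cS_X(x)$ onto $\dpf_{Y\setminus V'}(Y)$. Theorem \ref{known}(2) gives isomorphisms
\begin{equation}\label{loc}
\Hom(F_1|_{U'},F_2|_{U'})\cong\Hom(\Phi(F_1)|_{V'},\Phi(F_2)|_{V'})
\end{equation}
for perfect $F_1$ and $F_2$, compatible with composition and restriction. On stalks we get $\End(N_y)\cong\cO_{X,x}$ and $\Hom(N_y,N_y[i])=0$ for $i\ne0$.

Represent $N_y$ by a minimal complex of finite free $\cO_{Y,y}$-modules, with extreme nonzero terms in degrees $a\le b$. By Nakayama's lemma, $H^{b-a}(N_y^\vee\otimes N_y)\neq0$, so $a=b$. Since $\End(N_y)$ is commutative, the rank is one. Hence $N$ is invertible on $V$, and \eqref{loc} gives ring isomorphisms
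$$
\Gamma(U',\cO_X)\cong\End(N|_{V'})=\Gamma(V',\cO_Y)
$$
compatible with restriction. They make $f$ an isomorphism of schemes. Taking $F_1=\cO_X$ and $F_2=F[i]$ in \eqref{loc} and sheafifying, we obtain \eqref{coh}.
\end{proof}

\begin{lem}\label{res}
Let $y\in Y$ and $E:=\hPhi^{-1}(k(y))$.
\begin{enumerate}[\rm(1)]
\item If $y\notin V$, then $\Supp E\subseteq X\setminus U$.
\item If $y=f(x)$, then $E$ is a shift of $k(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
For any $x\in U$, formula \eqref{stalk} on $X$ and on $Y$ gives isomorphisms
\begin{equation}\label{st2}
H^i(E_x)\cong\Hom(N_{f(x)},k(y)_{f(x)}[i]),
\end{equation}
which are linear over $\cO_{X,x}\cong\cO_{Y,f(x)}$. If $y\notin V$, then $k(y)$ vanishes on the open set $V$. This proves (1).

Let $y=f(x)$. Then ${}^\perp E=\cS_X(x)$. So $E\cong j_*j^*E$ for an affine open neighborhood $j:U_0\to X$ of $x$, by Theorem \ref{known}(1). Moreover, all transition maps in \eqref{stalk} are bijective. Hence $H^i(U_0,E)=H^i(X,E)=H^i(E_x)$. By \eqref{st2}, this module is $k(x)$ for one $i$ and zero for the others. This proves (2).
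\end{proof}

The following lemma is the central step. It applies the results of Section 3 twice, first on $Y$ and then on $X$.

\begin{lem}\label{key}
For each $x\in X\setminus U$, there is a point $y\in Y$ such that the point-like object $E:=\hPhi^{-1}(k(y))$ has the following properties.
\begin{enumerate}[\rm(1)]
\item $\Hom(E,k(x)[i])$ is nonzero and finite dimensional over $k(x)$ for some $i$.
\item If $L$ is a line bundle with $({}^\perp E)\otimes L={}^\perp E$, then there is an $L$-trivial complete curve $g:C\to X$ with $x\in\ol{g(C)}\subseteq X\setminus U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y$ be the point given by Proposition \ref{point}(2) for the point-like object $\hPhi(k(x))$. The $k(x)$-vector spaces
$$
\Lambda^i:=\Hom(E,k(x)[i])\cong\Hom(k(y),\hPhi(k(x))[i])
$$
vanish for $i\ll0$, and one of them is nonzero and finite dimensional. This proves (1). It also shows that $E(x)\ne0$, so $x\in\Supp E$. Since $y\in\Supp\hPhi(k(x))$, Lemma \ref{res}(1) for $\Phi^{-1}$ gives $y\notin V$. Therefore $\Supp E\subseteq X\setminus U$, and ${}^\perp E=\Phi^{-1}(\cS_Y(y))$ is not of the form $\cS_X(x')$.

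Let $L$ be as in (2). The autoequivalence $\Phi\circ(-\otimes L)\circ\Phi^{-1}$ of $\dpf(Y)$ fixes $\cS_Y(y)$. By Lemma \ref{res}(2), the induced equivalence of pure-injective objects sends $k(y)$ to $k(y)[n]$ for some $n$. This means that $E\otimes L\cong E[n]$. As $k(x)\otimes L\cong k(x)$, we get $\Lambda^i\cong\Lambda^{i-n}$ for all $i$, which forces $n=0$. By Proposition \ref{twist}, $\Supp E$ is a union of closures of images of $L$-trivial complete curves. One of these closures contains $x$.
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{main}
Let $X$ and $Y$ be quasi-compact and quasi-separated schemes and $\Phi:\dpf(X)\to\dpf(Y)$ a triangle equivalence.
\begin{enumerate}[\rm(1)]
\item $U$ and $V$ are open, and $f:U\to V$ is an isomorphism of schemes. Moreover, $U=X$ if and only if $V=Y$.
\item Let $L$ be a line bundle on $X$ such that
\begin{equation}\label{hyp}
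\Supp\Phi(F\otimes L)=\Supp\Phi(F)\quad\text{for each }F\in\dpf(X).
\end{equation}
Then for every $x\in X\setminus U$ there is an $L$-trivial complete curve $g:C\to X$ with $x\in\ol{g(C)}\subseteq X\setminus U$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The first sentence is part of Proposition \ref{open}. If $y\in Y\setminus V$, then $\hPhi^{-1}(k(y))$ is a nonzero object supported in $X\setminus U$ by Lemma \ref{res}(1). So $U=X$ implies $V=Y$. The converse holds by symmetry.

(2) Condition \eqref{hyp} says that $\Phi^{-1}(\cS_Y(y))\otimes L=\Phi^{-1}(\cS_Y(y))$ for all $y\in Y$. Now apply Lemma \ref{key}(2).
\end{proof}

\begin{cor}\label{recon}
If a nowhere torsion line bundle $L$ on $X$ satisfies \eqref{hyp}, then $X\cong Y$. Condition \eqref{hyp} holds whenever there is a line bundle $M$ on $Y$ with $\Phi(F\otimes L)\cong\Phi(F)\otimes M$ for each $F\in\dpf(X)$.
\end{cor}

\begin{proof}
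Theorem \ref{main}(2) gives $U=X$, and then $X\cong V=Y$ by Theorem \ref{main}(1). Tensoring with $M$ does not change supports.
\end{proof}

By Example \ref{exnt}(2), this contains \cite[Theorem 1.1]{Mat}. Taking $L=\cO_X$ and using Example \ref{exnt}(3), we get a statement in which no line bundle appears.

\begin{cor}\label{perfect}
If $X$ contains no complete curve, then $X\cong Y$. In particular, a quasi-compact and quasi-separated perfect scheme of characteristic $p$ is determined, among all quasi-compact and quasi-separated schemes, by the triangulated category of its perfect complexes.
\end{cor}

\begin{rem}
Theorem \ref{main} also gives information when $X\not\cong Y$. Suppose that $L$ satisfies \eqref{hyp}, and that $s$ is a section of $L^{\otimes n}$, for some $n\in\ZZ$, whose non-vanishing locus $X_s$ is quasi-affine. An $L$-trivial complete curve meeting $X_s$ would lie in $X_s$, which is impossible. So $X_s\subseteq U$, and $X_s$ is an open subscheme of $Y$. This extends the birationality theorem of Kawamata \cite{Kaw} for derived equivalent smooth projective varieties with $\pm K_X$ big.
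\end{rem}

We turn to the canonical bundle. Since $Y$ is not assumed to have a base or a dualizing complex, we cannot compare Serre functors. We check the hypothesis of Lemma \ref{key}(2) directly.

\begin{cor}\label{BO}
Let $W$ be a noetherian Jacobson ring and $s:X\to\Spec W$ a separated morphism of finite type. Suppose that $s^!W$ is, on each connected component, a shift of a line bundle $\omega$. This holds, for example, if $X$ is Gorenstein and $W$ is a field or $\ZZ$. If $\omega$ is nowhere torsion, then $X\cong Y$.
\end{cor}

\begin{proof}
Suppose that $U\ne X$. Choose a closed point $x\in X\setminus U$, and let $y$ and $E$ be as in Lemma \ref{key}. Put
$$
\cQ:=\{F\in\dpf(X)\mid\Hom^*(E,F)=0\}.
$$
We show that $({}^\perp E)\otimes\omega=\cQ={}^\perp E$. Lemma \ref{key}(2) then gives an $\omega$-trivial complete curve, which is a contradiction.

Since $W$ is Jacobson, $x$ lies over a maximal ideal $\fm$, and $k(x)$ is finite over $W/\fm$. By Lemma \ref{key}(1), the $W$-algebra $\End(E)$, which is a field, has a nonzero module of finite dimension over $W/\fm$. So it is a finite extension of $W/\fm$, and $E$ is $\fm$-finite. By Proposition \ref{finite}(3), $E$ is bounded with coherent cohomology and has proper support. Grothendieck duality on a compactification of $X$ gives
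$$
\RHom(E,F\otimes s^!W)\cong\RHom_W(\RHom(F,E),W)
$$
for perfect $F$. The functor $\RHom_W(-,W)$ kills no nonzero complex whose total cohomology has finite length. Hence $\cQ=({}^\perp E)\otimes\omega$. In particular, $\cQ\neq\dpf(X)$.

By \cite[Theorem 4.1]{LN}, for each $m$ there is a morphism $P\to E$ with $P$ perfect whose cone has no cohomology in degrees $\ge-m$. For a fixed perfect $F$ and $m\gg0$, the maps $\Hom(F,P)\to\Hom(F,E)$ and $\Hom(E,F)\to\Hom(P,F)$ are bijective. So we can arrange such approximations, with $m$ tending to infinity, in a sequence $P_1\to P_2\to\cdots$ over $E$. Then $h_E=\varinjlim h_{P_n}$ and $\Nat(h_E,h_F)=\varprojlim\Hom(P_n,F)=\Hom(E,F)$. Consequently,
$$
\Hom(E,F[i])\cong\Nat(h_{k(y)},h_{\Phi(F)[i]})\cong\Nat(h_{k(y)\otimes\Phi(F)^\vee},h_{\cO_Y[i]}).
$$
The last isomorphism comes from the adjunction between $-\otimes\Phi(F)$ and $-\otimes\Phi(F)^\vee$ on $\dpf(Y)$. The object $k(y)\otimes\Phi(F)^\vee$ is a finite sum of shifts of $k(y)$, and it is zero exactly when $F\in{}^\perp E$. As $\cQ\ne\dpf(X)$, some $\Nat(h_{k(y)},h_{\cO_Y[i]})$ is nonzero. Therefore $\cQ={}^\perp E$.
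\end{proof}

For normal projective varieties, one can even allow $L$-trivial curves if they fill a small enough subset.

\begin{cor}\label{dim}
Let $X$ and $Y$ be normal projective varieties of dimension $n$ over an algebraically closed field $k$, and let $\Phi$ be $k$-linear. Let $L$ and $M$ be line bundles with $\Phi(F\otimes L)\cong\Phi(F)\otimes M$ for each $F\in\dpf(X)$. Suppose that closed subsets $T\subseteq X$ and $T'\subseteq Y$ contain the images of all $L$-trivial and all $M$-trivial complete curves, respectively. If $\dim T+\dim T'<n-1$, then $X\cong Y$.
\end{cor}

\begin{proof}
Theorem \ref{main} for $\Phi$ and $\Phi^{-1}$ gives $X\setminus U\subseteq T$ and $Y\setminus V\subseteq T'$. We may assume that both complements are nonempty. Then both have codimension at least two. The isomorphism $f$ is defined over $k$ because $\Phi$ is $k$-linear.

Let $H$ be a very ample line bundle on $X$. By \eqref{coh}, the line bundle $H':=\det(\Phi(H)\otimes N^\vee)$ on $Y$ extends $f_*(H|_U)$. As $Y$ is normal, the sections of $H$ extend to sections of $H'$. The blow-up of their base ideal is the closure in $X\times Y$ of the graph of $f$. Its exceptional Cartier divisor is disjoint from the graph. The graph is closed in both $U\times Y$ and $X\times V$, so this divisor lies in $T\times T'$. Since $\dim(T\times T')<n-1$, the divisor is empty, and $f^{-1}$ extends to a morphism $Y\to X$. By symmetry, $f$ extends to a morphism $X\to Y$. The two extensions are mutually inverse.
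\end{proof}

We end with the limits of these results.

\begin{ex}\label{flop}
Let $m\ge1$. Consider the smooth complex toric varieties $P^+$ and $P^-$ with homogeneous coordinates $x_0,\dots,x_m$ of degree $(1,0)$, $y_0,\dots,y_m$ of degree $(0,1)$, and $z$ of degree $(1,1)$. Their primitive collections are
$$
P^+:\ \{x_0,\dots,x_m\},\ \{y_0,\dots,y_m,z\};\qquad
P^-:\ \{y_0,\dots,y_m\},\ \{x_0,\dots,x_m,z\}.
$$
They are the two small resolutions of the projective cone over $\PP^m\times\PP^m$. Let $X^\pm$ be the blow-up of $P^\pm$ along $\{x_0=z=0\}$, and let $S$ be the corresponding blow-up of the cone. The center avoids the vertex. So $X^+\to S\leftarrow X^-$ is a standard flop of a $\PP^m$ between smooth projective varieties of dimension $n=2m+1$.

Let $L^\pm$ be the pullbacks of an ample line bundle on $S$. The $L^\pm$-trivial complete curves are those lying in the flopped $\PP^m$. Pulling back to the common blow-up and pushing forward is an equivalence $\dpf(X^+)\cong\dpf(X^-)$ \cite{BO95}. It intertwines $L^+$ and $L^-$ by the projection formula.

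Let $e$ be the coordinate of the exceptional divisor of $X^\pm\to P^\pm$. The fan of $X^-$ has the three primitive collections $\{x_0,z\}$, $\{e,x_1,\dots,x_m\}$ and $\{y_0,\dots,y_m\}$. The fan of $X^+$ has five: the two of $P^+$, together with $\{x_0,z\}$, $\{e,x_1,\dots,x_m\}$ and $\{e,y_0,\dots,y_m\}$. A smooth complete toric variety determines its fan, because its torus is a maximal torus of its automorphism group \cite{Dem}. Hence $X^+\not\cong X^-$. As both are defined over $\mathbb{Q}$, they are not isomorphic as abstract schemes either.

Here $\dim T+\dim T'=n-1$, so the bound in Corollary \ref{dim} is sharp. For $m=1$, there is exactly one curve in $X^+$ on which $L^+$ is torsion, and the conclusion of Corollary \ref{recon} fails.
\end{ex}

\begin{rem}
The hypothesis of Corollary \ref{recon} is sufficient, but it is not necessary for a given pair $(X,L)$. A smooth projective curve of genus two with $L=\cO_X$ violates it, and Corollary \ref{BO} still applies to this curve. Also, our results concern the schemes rather than the functor. When $U=X$, formula \eqref{coh} shows that $\Phi(F)$ and $f_*F\otimes N$ have isomorphic cohomology sheaves. We do not prove that these two complexes are isomorphic, as they are in the setting of \cite[Theorem 1.2]{IO26}.
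\end{rem}

\end{document}
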